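\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Pe}{P_{\mathrm{e}}}
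\newcommand{\Er}{\mathsf{E}_{\mathrm{r}}}
\newcommand{\Esh}{E_{\mathrm{Sh}}}
\newcommand{\Eawgn}{E_{\mathrm{AWGN}}}
\newcommand{\Rx}{R_{\mathrm{x}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{The Reliability Function of the Dirty-Paper Channel\\ at Low Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dirty-paper channel with input power $P$, noise variance $\sigma^2$, and Gaussian interference of variance $Q$, known non-causally to the encoder. At low rates, the known error exponents of this channel are below those of the interference-free channel. We prove that if $Q\le2\sigma^2$, then Shannon's exponent for the interference-free channel, including its expurgated part, is achievable at every rate and every power, even on the average over a random binning ensemble. In particular, the zero-rate reliability is then exactly $P/(4\sigma^2)$. For larger $Q$, Shannon's exponent is attained above an explicit rate, which always lies inside the expurgated range. We also prove a converse, which shows that the constant $2$ cannot be increased: for every $Q>2\sigma^2$, the interference causes a loss in zero-rate reliability that grows linearly with $P$. For $Q\ge(2+\sqrt5)\sigma^2$, our bounds determine the zero-rate reliability to be $(1+\sigma^2/Q)^2P/(8\sigma^2)$, up to an additive logarithmic term.
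\end{abstract}

\section{Introduction}

Building on the work of Gel'fand and Pinsker \cite{GP}, Costa \cite{Costa} showed that Gaussian interference which is known to the encoder does not reduce the capacity of the additive white Gaussian noise (AWGN) channel. Scarlett \cite{Scarlett} proved that it does not affect the dispersion either. This paper concerns the corresponding question for the reliability function of Costa's model, the \emph{dirty-paper channel} (DPC).

At high rates the answer is known. Modulo-lattice schemes are insensitive to the interference \cite{ESZ}, and Liu, Moulin, and Koetter \cite{LMK} showed that with a rate-dependent scaling they attain the AWGN random coding exponent, which is optimal above the critical rate. Liu and Viswanath \cite{LV} found the reliability function in the wideband limit. Random coding exponents for finite alphabets appear in \cite{MW,SM}.

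At low rates, the benchmark is Shannon's expurgated exponent \cite{Shannon}, which is tight for the AWGN channel at rate zero. Swannack, Erez, and Wornell \cite{SEW} derived an expurgated exponent for modulo-lattice schemes and found it to be smaller than Shannon's. Tamir and Merhav \cite[Theorem 1]{TM}, whose work is the closest to ours, derived a random coding exponent, an exponent of the typical random code (TRC), and an expurgated exponent for Costa's binning scheme. For $P=10$ and $Q=\sigma^2=1$, the best of the three is $1.89$ at rate zero, while the AWGN value is $2.5$. These results leave open whether the gap is due to the channel or to the schemes.

We show that the answer depends on $Q/\sigma^2$. For $Q\le2\sigma^2$, Theorem~\ref{thm:main} attains Shannon's exponent at all rates, and hence determines the zero-rate reliability. The gain comes from letting the encoder take into account the codewords of the \emph{other} messages. It cancels the part of the interference that points atypically toward them, and then it chooses, within its own bin, a codeword that is well separated from them. This choice does the work of expurgation, so the result holds for the ensemble average. For $Q>2\sigma^2$ and large $P$, Theorem~\ref{thm:conv} shows that no code closes the gap. We know of no earlier converse that separates the two reliability functions. Theorem~\ref{thm:zero} matches this converse, up to a logarithmic term, whenever $Q\ge(2+\sqrt5)\sigma^2$.

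Several ingredients are borrowed. A separate sub-code for each type, or power level, of the state is used in \cite{MW,Scarlett,SM} and in the finite-alphabet part of \cite{TM}. Optimizing the transmitted vector against a fixed detector is known in watermarking as informed embedding; see \cite{CMB,MS} for error exponents in one-bit detection. Signaling in a subspace of small dimension is the spread-transform idea of \cite{CW}. The trade-off in Subsection~\ref{sec:derivation} was suggested by the hypercontractivity of infimum convolutions \cite{BGL}, although the proof uses only Gaussian isoperimetry.

Section 2 fixes the notation. Section 3 describes the model and the ensemble, and states the result for general rates. Section 4 treats rate zero under strong interference. Theorem~\ref{thm:main} is proved in Section 5, with the help of Appendixes A and B, and Theorems~\ref{thm:conv} and~\ref{thm:zero} are proved in Appendixes C and D.

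\section{Notation Conventions}

Vectors are written in bold face, and random vectors in capitals. The Euclidean norm is $\|\cdot\|$. In $\reals^n$ we mostly use the normalized quantities
\[
|\bx|=\|\bx\|/\sqrt n,\qquad \langle\bx,\by\rangle=\bx^T\by/n,\qquad \dist(\bx,\calA)=\inf_{\by\in\calA}|\bx-\by|,
\]
and we call $\be$ a unit vector if $|\be|=1$. The standard normal distribution function is $\Phi$. Rates are in nats, and $[t]_+=\max\{t,0\}$.

\section{Error Exponents at General Rates}

\subsection{Setup, Preliminaries, and Objectives}\label{sec:setup}

The channel is
\begin{equation}
\bY=\bX+\bS+\bZ,
\end{equation}
where the interference $\bS\sim\calN(0,QI_n)$, the noise $\bZ\sim\calN(0,\sigma^2I_n)$, and the message are independent. The message $m$ is uniform over $M=\lceil e^{nR}\rceil$ values, where $R>0$. The encoder sends $\bx(m,\bs)$, subject to $|\bx(m,\bs)|^2\le P$ for all $m$ and $\bs$, and the decoder sees only $\bY$. There is no common randomness. Following \cite{TM}, in this section we also allow the \emph{spherical model}, in which $\bS$ is uniform over $\{|\bs|^2=Q\}$. Throughout,
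\begin{equation}
\gamma=P/\sigma^2,\qquad \kappa=\sigma^2/Q .
\end{equation}

Let $\Pe^*(n,R)$ be the least average error probability of any code. The reliability function is $E(R)=\limsup_{n\to\infty}-\frac1n\ln\Pe^*(n,R)$, and $E(0^+)=\lim_{R\downarrow0}E(R)$. Let $\Eawgn$ be the same function for $Q=0$. Fixing the most favorable realization of $\bS$ turns a DPC code into an AWGN code, so
\begin{equation}\label{genie}
E(R)\le\Eawgn(R).
\end{equation}

We recall Shannon's lower bound on $\Eawgn$ \cite{Shannon}, in Gallager's form \cite[Section 7.4]{Gallager}. It is
\begin{equation}\label{Esh}
\Esh(R)=\sup_{\rho>0}\,[F(\rho)-\rho R],
\end{equation}
where
\begin{equation}\label{F}
F(\rho)=\begin{cases}
\displaystyle\max_{\beta>\gamma/(1+\rho)}\frac12\Big[\gamma+(1+\rho)(1-\beta)+\rho\ln\beta+\ln\Big(\beta-\frac{\gamma}{1+\rho}\Big)\Big], & 0<\rho<1,\\[3mm]
\displaystyle\min_{0\le\eta<1}\Big[\frac{\gamma}{4}(1-\eta)-\frac{\rho}{2}\ln(1-\eta^2)\Big], & \rho\ge1 .
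\end{cases}
\end{equation}
Restricting \eqref{Esh} to $\rho\le1$ gives the AWGN random coding exponent. Define
\begin{equation}
\eta_R=\sqrt{1-e^{-2R}},\qquad \Rx(\gamma)=\frac12\ln\frac{1+\sqrt{1+\gamma^2/4}}{2}.
\end{equation}
For $R\ge\Rx(\gamma)$, the values $\rho\le1$ suffice in \eqref{Esh}. In the expurgated range $R<\Rx(\gamma)$,
\begin{equation}\label{expurg}
\Esh(R)=\frac\gamma4(1-\eta_R),\qquad\text{attained at}\quad \rho=\frac{\gamma(1-\eta_R^2)}{4\eta_R}>1 .
\end{equation}
Shannon showed that $\Eawgn=\Esh$ above the critical rate, and that $\Eawgn(0^+)=\gamma/4$.

Our ensemble has two design parameters, $L>0$ and $B>0$. For $j=0,1,\ldots,\lfloor nB\rfloor$, let
\begin{equation}\label{shells}
r_j=\sqrt{L^2+(j/n)^2},\qquad K_j=\big\lceil n^3(r_j/L)^n\big\rceil .
\end{equation}
Every message has a bin which contains, for each $j$, $K_j$ codewords drawn uniformly from the shell $\{|\bu|=r_j\}$. All codewords are independent. If $L=\sqrt P/\alpha$, the shell with $j/n\approx\sqrt Q$ is Costa's codebook with parameter $\alpha$, scaled by $1/\alpha$.

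The decoder outputs the bin $\hat m(\by)$ of the codeword nearest to $\by$. The encoder sends the best vector for this decoder,
\begin{equation}\label{encoder}
\bx(m,\bs)=\operatorname*{arg\,min}_{|\bx|^2\le P}\ \pr\{\hat m(\bx+\bs+\bZ)\ne m\},
\end{equation}
with ties broken lexicographically. Let $\Pe(\calC_n)$ be the resulting error probability of the codebook $\calC_n$. Our objective is to bound the random coding exponent
\begin{equation}
\Er(R)=\sup_{L,B}\ \liminf_{n\to\infty}-\frac1n\ln\ex[\Pe(\calC_n)],
\end{equation}
which is clearly at most $E(R)$. A lower bound on $\Er(R)$ also holds for the TRC exponent, in which $\ex[\ln\Pe]$ replaces $\ln\ex[\Pe]$, by Jensen's inequality. It holds for the maximal error probability after the worse half of the messages is discarded.

\subsection{Statement of the Main Result}

Let $\rho^*=\infty$ if $Q\le2\sigma^2$, and $\rho^*=Q/(Q-2\sigma^2)$ otherwise. The following theorem is proved in Section~\ref{sec:proof}.

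\begin{theorem}\label{thm:main}
For Gaussian or spherical interference, and for all $P,Q,\sigma^2,R>0$,
\begin{equation}\label{main}
\Er(R)\ge\sup_{0<\rho\le\rho^*}[F(\rho)-\rho R].
\end{equation}
Moreover, $\Er(R)\ge\Esh(R)$ in each of the following cases:
\begin{enumerate}
\item $Q\le2\sigma^2$, at every rate;
\item $Q>2\sigma^2$ and $R\ge\Rx\big((1-2\kappa)\gamma\big)$;
\item $(1-\eta_R)\big(1+\frac{\eta_R}{4\kappa}\big)\le2\kappa$.
\end{enumerate}
\end{theorem}

Combining the first case with \eqref{genie} gives an exact result.

\begin{corollary}\label{cor:exact}
If $Q\le2\sigma^2$, then $E(0^+)=P/(4\sigma^2)$ for every $P>0$.
\end{corollary}

\noindent\textbf{Discussion.}
By \eqref{genie}, any further improvement in the three listed cases would improve Shannon's bound for the AWGN channel itself. Since $\rho^*>1$, the bound \eqref{main} exceeds the AWGN random coding exponent for every finite $Q$ and every $R<\Rx(\gamma)$. The second case always covers a part of the expurgated range. The third holds at all sufficiently high rates, with a threshold that does not depend on $P$. Outside these cases, we do not claim that \eqref{main} dominates the expurgated bounds of \cite{SEW,TM}.

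The following table compares Theorem~\ref{thm:main} with the numerical example of \cite[Figure 1]{TM}, in which $P=10$ and $Q=\sigma^2=1$.
\begin{center}
\begin{tabular}{l|ccccc}
$R$ & $0^+$ & $0.05$ & $0.1$ & $0.2$ & $0.3$\\ \hline
Random coding exponent of \cite{TM} & 1.01 & 0.96 & 0.91 & 0.81 & 0.71\\
TRC exponent of \cite{TM} & 1.89 & 1.36 & 1.10 & 0.83 & 0.71\\
Expurgated exponent of \cite{TM} & 1.89 & 1.53 & 1.31 & 1.00 & 0.79\\
Theorem~\ref{thm:main}, in all three senses & 2.50 & 1.73 & 1.44 & 1.06 & 0.82
\end{tabular}
\end{center}

The constant $2$ has a simple interpretation. The interference lies at distance $d$ from the set of harmless vectors with probability at most about $e^{-nd^2/(2Q)}$. Moving it back takes power $d^2$, which lowers the zero-rate exponent by $d^2/(4\sigma^2)$. The rarity of the event compensates for the lost power exactly when $Q\le2\sigma^2$.

\section{Zero-Rate Reliability under Strong Interference}

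\subsection{Setting and Objectives}

In this section $\bS\sim\calN(0,QI_n)$ with $Q>2\sigma^2$, that is, $\kappa<1/2$. We consider arbitrary codes, and seek the coefficient of $\gamma$ in $E(0^+)$. Note that $E(R)$ is non-increasing in $Q$: as in \eqref{genie}, one may split $\bS$ into two independent Gaussian parts and fix the most favorable value of one of them.

\subsection{Main Results}

Define
\begin{equation}
e_+(\kappa)=\min\Big\{\frac{2+\kappa}{10},\frac{(1+\kappa)^2}{8}\Big\},\qquad
e_-(\kappa)=\begin{cases}\dfrac{(1+\kappa)^2}{8}, & \kappa\le\sqrt5-2,\\[3mm]
\dfrac{\sqrt{\kappa^2+4\kappa}-\kappa}{4}, & \kappa>\sqrt5-2 .\end{cases}
\end{equation}
The next theorem, proved in Appendix C, is the converse.

\begin{theorem}\label{thm:conv}
For every $\kappa<1/2$ and $\gamma>0$,
\begin{equation}\label{conv}
E(0^+)\le\gamma\,e_+(\kappa)+1+\ln\frac{1+\sqrt\gamma}{\sqrt\kappa}.
\end{equation}
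The same bound holds for the error exponent of every sequence of codes with at least three messages.
\end{theorem}

The corresponding direct result is proved in Appendix D.

\begin{theorem}\label{thm:zero}
For every $\kappa<1/2$ and $\gamma>0$, we have $E(0^+)\ge\gamma\,e_-(\kappa)$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For Gaussian interference, the following hold.
\begin{enumerate}
\item $E(0^+)=\Eawgn(0^+)$ for all $P>0$ if and only if $Q\le2\sigma^2$.
\item For fixed $Q\ge(2+\sqrt5)\sigma^2$, as $P\to\infty$,
\[
E(0^+)=\frac{P}{8\sigma^2}\Big(1+\frac{\sigma^2}{Q}\Big)^2+O(\ln\gamma).
\]
\item If $Q\ge P\ge5\sigma^2$, then $\gamma/8\le E(0^+)\le\gamma/8+\ln\gamma+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from Corollary~\ref{cor:exact} and Theorem~\ref{thm:conv}, since $e_+(\kappa)\le\frac14-\frac{1-2\kappa}{20}$. The second is immediate from Theorems~\ref{thm:conv} and~\ref{thm:zero}. For the third, the lower bound is Theorem~\ref{thm:zero}, and the upper bound follows from monotonicity in $Q$ and \eqref{conv} with $\kappa=1/\gamma$.
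\end{proof}

\noindent\textbf{Discussion.}
By the third part, at high signal-to-noise ratio, interference that is as strong as the signal halves the zero-rate reliability, although it leaves the capacity and the dispersion unchanged.

Two questions remain open. First, for $2\sigma^2<Q<(2+\sqrt5)\sigma^2$ the coefficients $e_\pm(\kappa)$ differ. Their ratio peaks at about $1.046$, near $\kappa=0.38$. Second, we do not know whether the loss begins exactly at $Q=2\sigma^2$ for each \emph{fixed} $P$. For large $\gamma$, our bounds place its onset between $2\sigma^2$ and $2\sigma^2[1+O(\gamma^{-1}\ln\gamma)]$. For small $\gamma$, \eqref{conv} is weaker than \eqref{genie}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparatory Steps}

Fix the transmitted message $m$, and call the codewords of all other bins \emph{competitors}. In this section the competitors are fixed at arbitrary positions on their shells, and only bin $m$ is random. All constants and $o(1)$ terms are uniform over these positions. Put $w=Le^{-R}$ and $\eps_n=n^{-1/3}$. By \eqref{shells}, the number of competitors on shell $j$ is
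\begin{equation}\label{count}
(M-1)K_j\le2n^3(r_j/w)^n .
\end{equation}

For $\bs\ne\boldsymbol0$ and a unit vector $\be\perp\bs$, we measure how closely the competitors approach the plane of $\bs$ and $\be$ by
\begin{equation}
T(\bs,\be)=\sum_{\text{competitors }\bv}\bigg(\frac{w}{\dist(\bv,\spn\{\bs,\be\})}\bigg)^{n-3}.
\end{equation}
Let $\bar T(\bs)$ be the average of $T(\bs,\be)$ over all unit vectors $\be\perp\bs$, and define
\begin{equation}
\calG(\xi)=\big\{\bs:\ 0<|\bs|\le B,\ \ \bar T(\bs)\le n^8e^{n\xi^2/2}\big\}.
\end{equation}
We need three lemmas, which are proved in Appendix A. The first states that the interference is rarely far from $\calG(\xi)$.

\begin{lemma}\label{lem:iso}
Let $B$ be a sufficiently large constant. In both interference models, for all large $n$, all $0\le\xi\le\sqrt{\gamma/2}$, and all $d\ge0$,
\begin{equation}
\pr\{\dist(\bS,\calG(\xi))\ge d+\eps_n\}\le2\exp\Big\{-\frac n2\Big(\xi+\frac d{\sqrt Q}\Big)^2\Big\}.
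\end{equation}
\end{lemma}

The second provides a good codeword once the interference $\bs$ has been moved to a point $\bs_0$.

\begin{lemma}\label{lem:select}
There are constants $c,C>0$, depending only on $L$ and $B$, such that the following holds for large $n$. Fix $\bs$ and $\bs_0$ with $0<|\bs_0|\le B$. With probability at least $1-e^{-cn^2}$, there are a codeword $\bu$ in bin $m$ and a unit vector $\be\perp\bs_0$ such that
\begin{equation}\label{sel1}
\bu\in\spn\{\bs_0,\be\},\qquad |\bu-\bs_0-L\be|\le C/n,
\end{equation}
and
\begin{equation}\label{sel2}
\langle\bs_0-\bs,\be\rangle\le0,\qquad T(\bs_0,\be)\le4\bar T(\bs_0).
\end{equation}
\end{lemma}

The third bounds the cost of reducing the signal amplitude by a factor $a$. Given $\rho\ge1$, let $\eta\in(0,1)$ be the minimizer in \eqref{F}, and let $\bar R=-\frac12\ln(1-\eta^2)$. Then
\begin{equation}\label{eta}
\rho=\frac{\gamma(1-\eta^2)}{4\eta},\qquad F(\rho)=\frac\gamma4(1-\eta)+\rho\bar R .
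\end{equation}
We choose $L=\sqrt P(1+\eta)/(2\eta)$, and define, for $0\le a\le1$,
\begin{equation}
\rho_a=\rho\,\frac{a(1+\eta)^2}{(1+\eta a)^2},\qquad H(a)=\frac{\rho_a}{2}-\frac{\eta a(L-a\sqrt P)^2}{2\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $0\le a\le1$ and $y=1-a^2$. Then $a\rho\le\rho_a\le\rho$, and
\begin{align}
H(a)+\rho_a\bar R&\ge F(\rho)-\frac{\gamma y}{4},\label{ineq1}\\
H(a)&\ge\frac\gamma4(1-\eta)-\frac{\gamma y}{4}\Big(1-\eta+\frac{\eta y}{2}\Big).\label{ineq2}
\end{align}
\end{lemma}

\subsection{Derivation}\label{sec:derivation}

The range $\rho<1$ of \eqref{main} is treated in Appendix B. Here we fix $1\le\rho<\infty$ and put $k=1-1/\rho$ and $E^*=F(\rho)-\rho R$. We prove that $\Er(R)\ge E^*$ under either of the hypotheses
\[
\text{(I)}\quad k\le2\kappa,\qquad\qquad
\text{(II)}\quad R=\bar R\ \text{ and }\ (1-\eta)\Big(1+\frac{\eta}{4\kappa}\Big)\le2\kappa .
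\]
This suffices. Hypothesis (I) is the condition $\rho\le\rho^*$, so it gives \eqref{main}. The first two cases of the theorem follow from \eqref{main}, because the value of $\rho$ in \eqref{expurg} is then at most $\rho^*$. The third case follows from (II) with that value of $\rho$ when $R<\Rx(\gamma)$, and from \eqref{main} otherwise. We may assume that $E^*>0$. Taking $\eta=0$ in \eqref{F} shows that $E^*\le\gamma/4$.

\medskip\noindent\textbf{1. Levels of the interference.}
For $i=0,1,\ldots,n$, let
\begin{equation}
z_i=\frac in\sqrt{2E^*},\qquad \xi_i=(1-k)z_i,\qquad d_i=k\sqrt Q\,z_i,\qquad y_i=\frac{d_i^2}{P}=\frac{k^2z_i^2}{\kappa\gamma}.
\end{equation}
Under (I) we have $y_i\le k^2/(2\kappa)$. Under (II) we have $E^*=\gamma(1-\eta)/4$, and so
\begin{equation}\label{yII}
y_i\le k^2(1-\eta)/(2\kappa).
\end{equation}
In both cases $y_i\le k$. Hence $a_i=\sqrt{1-y_i}\ge\rho^{-1/2}$, and Lemma~\ref{lem:ineq} gives
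\begin{equation}\label{rhoa}
1\le\rho_{a_i}\le\rho .
\end{equation}
The \emph{level} of $\bs$ is the least $i$ for which $\dist(\bs,\calG(\xi_i))<d_i+\eps_n$. Note that $\xi_i+d_i/\sqrt Q=z_i$ and $n(z_i^2-z_{i-1}^2)=O(1)$. Applying Lemma~\ref{lem:iso} with the indices $i-1$ and $n$, we obtain
\begin{equation}\label{levels}
\pr\{\bS\text{ has level }i\}\le O(1)\,e^{-nz_i^2/2},\qquad \pr\{\bS\text{ has no level}\}\le2e^{-nE^*},
\end{equation}
where the first bound is trivial for $i=0$.

\medskip\noindent\textbf{2. An admissible input.}
Fix $\bs$ of level $i$, and drop the subscript $i$. Choose $\bs_0\in\calG(\xi)$ with $|\bs-\bs_0|<d+\eps_n$, and suppose that $\bu$ and $\be$ as in Lemma~\ref{lem:select} exist. Let $A=a\sqrt P-\sqrt{\eps_n}$, which is positive for large $n$, and consider
\begin{equation}\label{input}
\bx=\bu-(L-A)\be-\bs .
\end{equation}
By \eqref{sel1}, $\bx$ is within $C/n$ of $(\bs_0-\bs)+A\be$. By \eqref{sel2} and the identity $d^2+a^2P=P$,
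\[
|\bx|^2\le(d+\eps_n)^2+A^2+O(1/n)=P-2a\sqrt{P\eps_n}+O(\eps_n).
\]
Since $a\ge\rho^{-1/2}$, the power constraint holds for large $n$. The encoder \eqref{encoder} therefore does at least as well as the input \eqref{input}, for which $\bY=\bu-(L-A)\be+\bZ$.

\medskip\noindent\textbf{3. The conditional error probability.}
For a competitor $\bv$, let $h=\langle\bv-\bu,\be\rangle$ and $D_{\bv}=\dist(\bv,\spn\{\bs_0,\be\})$. Since $\bu+h\be$ lies in this span, $|\bv-\bu|^2\ge h^2+D_{\bv}^2$. The event $|\bY-\bv|\le|\bY-\bu|$ is the event
\[
\langle\bZ,\bv-\bu\rangle\ge\tfrac12|\bv-\bu|^2+(L-A)h,
\]
whose left side is a centered Gaussian variable of variance $\sigma^2|\bv-\bu|^2/n$. For $0<\lambda<1$, the Chernoff bound with parameter $n\lambda/\sigma^2$ gives
\begin{align}
\pr\{|\bY-\bv|\le|\bY-\bu|\}
&\le\exp\Big\{-\frac{n}{2\sigma^2}\big[\lambda(1-\lambda)(h^2+D_{\bv}^2)+2\lambda(L-A)h\big]\Big\}\nonumber\\
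&\le\exp\Big\{-\frac{n}{2\sigma^2}\Big[\lambda(1-\lambda)D_{\bv}^2-\frac{\lambda}{1-\lambda}(L-A)^2\Big]\Big\},\label{pair}
\end{align}
where the second step minimizes the bracket over $h$.

Take $\lambda=\eta a/(1+\eta a)$. Then $\lambda/(1-\lambda)=\eta a$, and \eqref{eta} gives $\lambda(1-\lambda)/\sigma^2=\rho_ae^{2\bar R}/L^2$. Put
\[
t_{\bv}=D_{\bv}^2e^{2\bar R}/L^2=(D_{\bv}/w)^2e^{2(\bar R-R)} .
\]
Using $nt\ge(n-3)(1+\ln t)$, and then $\rho_a\ge1$, we find that
\begin{align}
\sum_{\bv}e^{-n\rho_at_{\bv}/2}
&\le e^{-(n-3)\rho_a(\frac12+\bar R-R)}\sum_{\bv}\Big(\frac{w}{D_{\bv}}\Big)^{(n-3)\rho_a}\nonumber\\
&\le e^{-(n-3)\rho_a(\frac12+\bar R-R)}\,T(\bs_0,\be)^{\rho_a}.\label{sum}
\end{align}
Now $T(\bs_0,\be)\le4n^8e^{n\xi^2/2}$, and $\rho_a\xi^2\le\rho\xi^2=(1-k)z^2$ by \eqref{rhoa}. Hence the union bound, \eqref{pair}, and \eqref{sum} yield
\begin{equation}\label{cond}
\pr\{\text{error}\mid m,\bs,\calC_n\}\le\exp\Big\{-n\Big[H(a)+\rho_a(\bar R-R)-\frac{(1-k)z^2}{2}-o(1)\Big]\Big\}.
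\end{equation}

\medskip\noindent\textbf{4. Averaging.}
Under (I), it follows from \eqref{ineq1} and $\rho_a\le\rho$ that
\[
H(a)+\rho_a(\bar R-R)\ge E^*-\frac{\gamma y}{4}=E^*-\frac{k^2z^2}{4\kappa}\ge E^*-\frac{kz^2}{2}.
\]
Under (II), \eqref{yII} gives $1-\eta+\eta y/2\le2\kappa$, and so by \eqref{ineq2},
\[
H(a)+\rho_a(\bar R-R)=H(a)\ge E^*-\frac{\kappa\gamma y}{2}=E^*-\frac{k^2z^2}{2}\ge E^*-\frac{kz^2}{2}.
\]
In both cases, \eqref{cond} is at most $\exp\{-n[E^*-z^2/2-o(1)]\}$. We average over bin $m$ and over $\bS$, using Lemma~\ref{lem:select} and \eqref{levels}. As the bounds are uniform in $m$ and in the competitors,
\[
\ex[\Pe(\calC_n)]\le e^{-cn^2}+2e^{-nE^*}+\sum_{i=0}^n e^{-nz_i^2/2}\,e^{-n[E^*-z_i^2/2-o(1)]}=e^{-n[E^*-o(1)]}.
\]
This proves Theorem~\ref{thm:main}. \qed

\section*{Appendix A - Proofs of Lemmas \ref{lem:iso}, \ref{lem:select}, and \ref{lem:ineq}}
\renewcommand{\theequation}{A.\arabic{equation}}
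\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{lem:iso}}

Let $\Pi$ be a two-dimensional subspace and let $\bv\ne\boldsymbol0$. If one of them is fixed and the other has a uniformly random orientation, then $\dist(\bv,\Pi)^2/|\bv|^2$ has the $\mathrm{Beta}(\frac{n-2}{2},1)$ distribution. That is,
\begin{equation}\label{beta}
\pr\{\dist(\bv,\Pi)\le t|\bv|\}=t^{n-2},\qquad0\le t\le1 .
\end{equation}
In particular, the mean of $(|\bv|/\dist(\bv,\Pi))^{n-3}$ is $n-2$.

First let $\bS$ be Gaussian. By rotation invariance and \eqref{count}, for large $n$,
\[
\ex[\bar T(\bS)]=(n-2)\sum_j(M-1)K_j(w/r_j)^{n-3}\le2n^4\sum_j(r_j/w)^3\le n^6 .
\]
Choose $B$ so that $\pr\{|\bS|>B\}\le e^{-n\gamma/2}$. Markov's inequality and $\xi^2\le\gamma/2$ give, for large $n$,
\[
\pr\{\bS\notin\calG(\xi)\}\le2n^{-2}e^{-n\xi^2/2}\le\Phi(-\xi\sqrt n),
\]
where we used $\Phi(-t)\ge e^{-t^2/2}/[\sqrt{2\pi}(1+t)]$ for $t\ge0$. The Gaussian isoperimetric inequality \cite{Borell,ST} states that if a Borel set $\calA$ satisfies $\pr\{\bS\in\calA\}\ge\Phi(t)$, then $\pr\{\dist(\bS,\calA)\le d\}\ge\Phi(t+d\sqrt{n/Q})$ for all $d\ge0$. Consequently,
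\begin{equation}\label{gauss}
\pr\{\dist(\bS,\calG(\xi))>d\}\le\exp\{-n(\xi+d/\sqrt Q)^2/2\},
\end{equation}
which settles the Gaussian model.

The spherical interference can be represented as $\tilde{\bS}=\sqrt Q\,\bS/|\bS|$. The event $|\bS-\tilde{\bS}|<\eps_n$ depends only on $|\bS|$, so it is independent of $\tilde{\bS}$, and its probability tends to one. On this event, $\dist(\tilde{\bS},\calG(\xi))\ge d+\eps_n$ implies $\dist(\bS,\calG(\xi))>d$. The claim thus follows from \eqref{gauss}. \qed

\subsection*{Proof of Lemma \ref{lem:select}}

Let $j=\lfloor n|\bs_0|\rfloor$. Write a codeword of bin $m$ on shell $j$ as $\bu=u_1\bs_0/|\bs_0|+u_2\be$, where $u_2=\sqrt{r_j^2-u_1^2}$. The unit vector $\be\perp\bs_0$ is uniform and independent of $u_1$, and the density of $u_1/r_j$ is at least $\frac12(1-t^2)^{(n-3)/2}$ on $(-1,1)$.

If $j/n\le u_1\le(j+1)/n$, then $u_2^2=L^2-O(1/n)$, and \eqref{sel1} holds. This event has probability at least
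\[
\frac{1}{2nr_j}\bigg(\frac{L^2-O(1/n)}{r_j^2}\bigg)^{n/2}\ge\frac{4c}{n}\Big(\frac L{r_j}\Big)^n
\]
for a suitable $c>0$. The first condition in \eqref{sel2} holds with probability at least $1/2$, by symmetry. The second fails with probability at most $1/4$, by Markov's inequality. Each of the $K_j$ independent codewords is therefore suitable with probability at least $(c/n)(L/r_j)^n$. By \eqref{shells}, the probability that none is suitable is at most $e^{-cn^2}$. \qed

\subsection*{Proof of Lemma \ref{lem:ineq}}

The bound $\rho_a\ge a\rho$ is clear, and $\rho_a\le\rho$ follows from $(1+\eta a)^2-a(1+\eta)^2=(1-a)(1-\eta^2a)$. Put $\delta=1-a$. Substituting $\rho$ and $L$,
\[
H(a)=\frac{\gamma a}{8\eta}\Big[(1-\eta^2)\Big(1+\frac{\eta\delta}{1+\eta a}\Big)^2-(1-\eta+2\eta\delta)^2\Big].
\]
The first term in the brackets is at least $1-\eta^2+2\eta\delta(1-\eta)$. Expanding the second gives
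\begin{equation}\label{Hlow}
H(a)\ge\frac\gamma4\big[(1-\eta)a^2-2\eta a\delta^2\big].
\end{equation}
Since $2a\delta^2=2ay^2/(1+a)^2\le y^2/2$, this proves \eqref{ineq2}. Next, $\bar R\le\eta^2/[2(1-\eta^2)]$, so $(\rho-\rho_a)\bar R\le\delta\rho\bar R\le\gamma\eta\delta/8$. Together with \eqref{eta} and \eqref{Hlow}, this yields
\[
H(a)+\rho_a\bar R-F(\rho)+\frac{\gamma y}{4}\ge\frac{\gamma\eta\delta}{4}\Big[1+a-2a\delta-\frac12\Big]\ge0,
\]
because $2a\delta\le1/2$. \qed

\section*{Appendix B - The Range $\rho<1$}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

For dithered lattice schemes, the exponent in this range is due to \cite{LMK}. We verify that our ensemble attains it too. Let $b=\gamma/(1+\rho)$, let $\beta$ be the maximizer in \eqref{F}, and set
\[
\lambda=\frac{\rho b}{(1+\rho)\beta}\in(0,1),\qquad L=\frac{\beta\sqrt P}{b}.
\]
The stationarity condition $(\beta-b)(1+\rho-\rho/\beta)=1$ gives the first of the following identities, and the other two follow by substitution:
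\begin{equation}\label{ids}
1-\lambda=\beta-b,\qquad \frac{\lambda L^2}{\sigma^2}=\rho\beta,\qquad \frac{\lambda(L-\sqrt P)^2}{\sigma^2(1-\lambda)}=\rho-(1+\rho)\lambda .
\end{equation}

Choose $B$ so that $\pr\{|\bS|>B\}\le e^{-nF(\rho)}$. For $0<|\bs|\le B$, take $\bs_0=\bs$ and the first codeword $\bu$ of bin $m$ that satisfies \eqref{sel1} for some $\be$. By Lemma~\ref{lem:select}, it exists with probability at least $1-e^{-cn^2}$. The input \eqref{input} with $A=\sqrt P-\eps_n$ is admissible and does not depend on the competitors, over which we now average.

Condition on $\bu$ and $\bY$, and let $r=|\bY-\bu|=|\bZ-(L-A)\be|$. Apply \eqref{beta} to a plane containing $\bY$. By \eqref{count}, the probability that some competitor is within distance $r$ of $\bY$ is, for large $n$, at most
\[
\min\{1,n^5(r/w)^{n-2}\}\le n^5(r/w)^{(n-2)\rho}\le n^5e^{-(n-2)\rho[(1+\ln\beta)/2-R]}\,e^{n\lambda r^2/(2\sigma^2)} .
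\]
The last step uses $t\le e^{t-1}$ with $t=\beta r^2/L^2$, and the second identity in \eqref{ids}. Finally,
\[
\ex\big[e^{n\lambda r^2/(2\sigma^2)}\big]=(1-\lambda)^{-n/2}\exp\Big\{\frac{n\lambda(L-A)^2}{2\sigma^2(1-\lambda)}\Big\}.
\]
By \eqref{ids}, the resulting exponent is $\frac12[\rho\ln\beta+\ln(\beta-b)+(1+\rho)(1-\beta+b)]-\rho R=F(\rho)-\rho R$. \qed

\section*{Appendix C - Proof of Theorem \ref{thm:conv}}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

Rescale so that $P=1$, $\sigma^2=1/\gamma$, and $Q=1/(\kappa\gamma)$. Let $\Delta=1+\ln[(1+\sqrt\gamma)/\sqrt\kappa]$. Suppose that a sequence of codes with at least three messages violates the bound. Then there are $p\in(0,1)$ and $E'$ with
\begin{equation}\label{contra}
p^2/2>e_+(\kappa),\qquad E'>\gamma p^2/2+\Delta,
\end{equation}
such that the average error probability is at most $e^{-nE'}$ for infinitely many $n$. For these $n$, each of the three most reliable messages, say $m=1,2,3$, has error probability at most $3e^{-nE'}$. Define
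\begin{equation}\label{Psi}
\Psi(t)=\sqrt{p^2-\kappa t^2},\qquad0\le t\le p/\sqrt\kappa .
\end{equation}

\subsection*{Step 1: A packing property}

Let $\calD_m$ be the decision region of message $m$, and define
\[
\phi_m(\bv)=\frac{\sigma}{\sqrt n}\,\Phi^{-1}\big(\pr\{\bv+\bZ\in\calD_m\}\big),\qquad m=1,2,3 .
\]
These functions are finite, since the three regions are disjoint and have positive measure. The Neyman--Pearson lemma for two Gaussian shifts gives $\phi_m(\bv')\le\phi_m(\bv)+|\bv-\bv'|$. Disjointness gives $\phi_m+\phi_{m'}\le0$ for $m\ne m'$. Hence
\begin{equation}\label{pack}
\phi_m(\bv)+\phi_{m'}(\bv')\le|\bv-\bv'|,\qquad m\ne m' .
\end{equation}

\subsection*{Step 2: A covering property}

We claim that for large $n$ in the subsequence, for $m=1,2,3$, and for \emph{every} $\bs$ with $|\bs|\le p/\sqrt\kappa$,
\begin{equation}\label{cover}
\max_{|\bv-\bs|\le1}\phi_m(\bv)\ge\Psi(|\bs|).
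\end{equation}
Suppose that this fails at $\bs$, and let $\tau=\sigma^2/(1+\sigma)$, so that $\tau<\sigma<\sqrt Q$. Whenever $|\bS-\bs|\le\tau$, every admissible input satisfies $\phi_m(\bS+\bx)\le\Psi(|\bs|)+\tau$. The conditional error probability is then at least $\Phi(-\sqrt n[\Psi(|\bs|)+\tau]/\sigma)$. Moreover,
\[
\pr\{|\bS-\bs|\le\tau\}\ge e^{-n|\bs|^2/(2Q)}\,\pr\{|\bS|\le\tau\}\ge e^{-n|\bs|^2/(2Q)}\Big(\frac{\tau}{\sqrt Q}\Big)^n\pr\{|\bS|\le\sqrt Q\}.
\]
The first inequality follows from Jensen's inequality and the symmetry of the ball. The second follows by scaling, since the density decreases radially. The last probability tends to $1/2$. Thus the error exponent of message $m$ is at most
\[
\frac{|\bs|^2}{2Q}+\ln\frac{\sqrt Q}{\tau}+\frac{[\Psi(|\bs|)+\tau]^2}{2\sigma^2}+o(1)\le\frac{\gamma p^2}{2}+\Delta+o(1),
\]
uniformly in $\bs$, where we used $\tau[\Psi(|\bs|)+\tau/2]\le\tau(1+\sigma)=\sigma^2$. This contradicts \eqref{contra}, and proves \eqref{cover}.

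\subsection*{Step 3: The bound $p\le(1+\kappa)/2$}

Suppose that $p>(1+\kappa)/2$. Then $p^2>\kappa$ and $\Psi(1)>(1-\kappa)/2$. By \eqref{cover} at $\bs=\boldsymbol0$, there is $\bv$ with $|\bv|\le1$ and $\phi_1(\bv)\ge p$. By \eqref{cover} at $\bs=\bv$, there is $\bv'$ with $|\bv'-\bv|\le1$ and $\phi_2(\bv')\ge\Psi(1)$. Since $p+\Psi(1)>1$, this contradicts \eqref{pack}.

\subsection*{Step 4: The bound $p^2\le(2+\kappa)/5$}

Suppose that $p^2>(2+\kappa)/5$. Put $t=1/\sqrt5$ and $\psi=\Psi(t)$, so that $\psi^2>2/5$. The closed sets $\calA_m=\{\phi_m\ge\psi\}$ are nonempty by \eqref{cover}, and their mutual distances are at least $2\psi$ by \eqref{pack}. Let $\ell_m$ be the least norm of a point of $\calA_m$, and order the messages so that $\ell_1\le\ell_2\le\ell_3$. Since $\ell_1+\ell_2\ge2\psi$, we have $q=\ell_2/t\ge\psi/t>1$.

Take $\bv\in\calA_2$ with $|\bv|=\ell_2$, and put $\bs=\bv/q$, so that $|\bs|=t$. By \eqref{cover}, there is $\bv'\in\calA_3$ with $|\bv'-\bs|\le1$. It satisfies $|\bv'|\ge\ell_3\ge qt$. Therefore,
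\begin{align*}
|\bv-\bv'|^2&=q|\bs-\bv'|^2-(q-1)|\bv'|^2+q(q-1)t^2\\
&\le q-\frac{q(q-1)^2}{5}=\frac85-\frac{(q-2)^2(q+2)}{5}\le\frac85<4\psi^2,
\end{align*}
a contradiction.

Steps 3 and 4 give $p^2/2\le e_+(\kappa)$, contrary to \eqref{contra}. This proves Theorem~\ref{thm:conv}. \qed

\section*{Appendix D - Proof of Theorem \ref{thm:zero}}
\renewcommand{\theequation}{D.\arabic{equation}}
\setcounter{equation}{0}

Let $p=\sqrt{2e_-(\kappa)}$, let $t_{\max}=p/\sqrt\kappa$, and let $\Psi$ be as in \eqref{Psi}. We first solve a problem in the plane, and then lift the solution to high dimension by random coding. This appendix uses the ordinary Euclidean norm.

\subsection*{Step 1: A planar construction}

We construct points $\bg(t)\in[0,\infty)\times(0,\infty)$, for $0\le t\le t_{\max}$, such that for all $t$ and $t'$,
\begin{equation}\label{planar}
\|\bg(t)-(t,0)\|\le1,\qquad \big\|\bg(t)-(\|\bg(t')\|,0)\big\|\ge\Psi(t)+\Psi(t').
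\end{equation}
Let $t^*=t_{\max}$ if $\kappa>\sqrt5-2$, and $t^*=1$ otherwise. We first check that
\begin{equation}\label{facts}
p^2\le\tfrac12,\qquad p^2(4p^2-1)\le\kappa,\qquad \Psi(t)+pt\le1\quad\text{for }t\le t^* .
\end{equation}

If $\kappa>\sqrt5-2$, then $\kappa=p^4/(1-p^2)$. The first claim follows from $\kappa<1/2$, and the second from $\kappa-p^2(4p^2-1)=p^2(2p^2-1)^2/(1-p^2)$. The third follows from the Cauchy--Schwarz inequality: $(\Psi+pt)^2\le(\Psi^2+\kappa t^2)(1+p^2/\kappa)=1$.

If $\kappa\le\sqrt5-2$, then $p=(1+\kappa)/2$. Hence $p^2<2/5$ and $4p^2-1=\kappa(2+\kappa)<5\kappa/2$, which give the first two claims. The concave function $\Psi(t)+pt$ equals $1$ at $t=1$, where its derivative is $(1-4\kappa-\kappa^2)/[2(1-\kappa)]\ge0$. This gives the third.

Put $\bar p=\sqrt{1-p^2}$, and use the orthonormal basis $\bnu=(-p,\bar p)$, $\bnu'=(\bar p,p)$. In this basis, $(t,0)=-pt\,\bnu+\bar pt\,\bnu'$. Writing $r=\Psi(t)/p$, define
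\[
\bg(t)=\begin{cases}\Psi(t)\,\bnu+\bar p\max\{t,r\}\,\bnu', & t\le t^*,\\ (t,1), & t>t^* .\end{cases}
\]
The second coordinate is positive, and the first is non-negative because $p^2\le1/2$.

The first inequality in \eqref{planar} is clear for $t>t^*$. For $r\le t\le t^*$, the distance in question is $\Psi(t)+pt\le1$. In the remaining case $t<r$, its square is, by \eqref{facts},
\[
r^2+t^2-2(1-2p^2)rt\le r^2+(4p^2-1)t^2\le r^2+\kappa t^2/p^2=1 .
\]
For the second inequality, note that $\|\bg(t')\|\ge\Psi(t')/p$ in all cases. If $t\le t^*$, the component of $\bg(t)-(\|\bg(t')\|,0)$ along $\bnu$ is $\Psi(t)+p\|\bg(t')\|\ge\Psi(t)+\Psi(t')$. If $t>t^*$, its second coordinate is $1=\Psi(1)+p\ge\Psi(t)+\Psi(t')$. This proves \eqref{planar}.

\subsection*{Step 2: The code}

Fix $\eps>0$. We use only the first $N=\lfloor\omega n\rfloor$ coordinates, where $\omega=\min\{1,\kappa\gamma\eps^2\}$, and divide them by $\sqrt{nP}$. The power constraint becomes $\|\bx\|\le1$. The rescaled vectors $\bS,\bZ\in\reals^N$ have expected norms at most $\eps$, so by Gaussian concentration,
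\begin{equation}\label{tails}
\pr\{\|\bS\|\ge t\}\le e^{-n\kappa\gamma[t-\eps]_+^2/2},\qquad \pr\{\|\bZ\|\ge t\}\le e^{-n\gamma[t-\eps]_+^2/2}.
\end{equation}

For each of the finitely many grid points $t_i=i\eps\in[0,t_{\max}]$, let $\Psi_i=\Psi(t_i)$, and let $(g_i,\theta_i)$ be the polar coordinates of $\bg(t_i)$. Then $0<\theta_i\le\pi/2$ and $g_i\le D=t_{\max}+1$. Fix a positive $\eps'$ smaller than $\eps$ and than every $\theta_i$. Let $\mu(\theta)$ be the relative area of a spherical cap of half-angle $\theta$ in $\reals^N$. Since $\frac1N\ln\mu(\theta)\to\ln\sin\theta$ for $0<\theta\le\pi/2$, there is $\delta>0$ such that, for all $i$ and large $N$,
\begin{equation}\label{caps}
\mu(\theta_i-\eps')\le e^{-4N\delta}\mu(\theta_i).
\end{equation}
We take $\lceil e^{N\delta}\rceil$ messages, so the rate is positive. For each $i$, every bin contains $\lceil e^{N\delta}/\mu(\theta_i)\rceil$ codewords of \emph{type} $i$, drawn independently and uniformly from the sphere of radius $g_i$. The decoder outputs the bin of the codeword $\bu$ that minimizes $\|\by-\bu\|-\Psi_{\mathrm{type}(\bu)}$.

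\subsection*{Step 3: Encoding}

Fix $m$ and $\bs$ with $0<\|\bs\|\le t_{\max}$, and let $t_i\le\|\bs\|<t_i+\eps$. Call a codeword of type $i$ in bin $m$ \emph{suitable} if its angle with $\bs$ is at most $\theta_i$ and, for every $j$, its angle with each competitor of type $j$ is at least $\min\{\theta_i,\theta_j\}-\eps'$.

Let $f_{\bv}$ be the fraction of the cap of half-angle $\theta_i$ around $\bs$ that is excluded by the competitor $\bv$. These fractions are independent, and $0\le f_{\bv}\le e^{-4N\delta}$ by \eqref{caps}. If $\bv$ has type $j$, then $\ex[f_{\bv}]\le\mu(\theta_j-\eps')$. Hence $\sum_{\bv}\ex[f_{\bv}]\le e^{-N\delta}$ for large $N$, again by \eqref{caps}. Since $e^t\le1+2t$ on $[0,1]$, the Chernoff bound with parameter $e^{4N\delta}$ gives
\[
\pr\Big\{\sum_{\bv}f_{\bv}\ge\frac12\Big\}\le\exp\Big\{2e^{3N\delta}-\frac12e^{4N\delta}\Big\}.
\]
Given competitors with $\sum_{\bv}f_{\bv}<1/2$, bin $m$ has no suitable codeword with probability at most $\exp\{-e^{N\delta}/2\}$. Thus a suitable codeword $\bu$ exists except with a doubly exponentially small probability, uniformly in $\bs$.

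By \eqref{planar}, $\|\bu-\bs\|\le1+\eps$. The encoder sends $\bx=(\bu-\bs)/(1+\eps)$, which is admissible and gives $\|\bY-\bu\|\le\|\bZ\|+\eps$.

\subsection*{Step 4: The error probability}

By \eqref{planar}, two points with norms $g_i$ and $g_j$, at an angle of either $\theta_i$ or $\theta_j$, are at distance at least $\Psi_i+\Psi_j$. The distance increases with the angle, and reducing the angle by $\eps'$ reduces it by at most $D\eps$. Hence every competitor $\bv$ of type $j$ satisfies $\|\bu-\bv\|\ge\Psi_i+\Psi_j-D\eps$. By the triangle inequality, decoding is correct if $\|\bY-\bu\|<\Psi_i-D\eps/2$. An error therefore requires $\|\bZ\|\ge\Psi_i-(D+1)\eps$.

By \eqref{tails}, the contribution of the index $i$ to the ensemble-average error probability has exponent at least
\[
\frac\gamma2\Big(\kappa[t_i-\eps]_+^2+[\Psi_i-(D+2)\eps]_+^2\Big)\ge\frac{\gamma p^2}{2}-O(\eps).
\]
The event $\|\bS\|>t_{\max}$ obeys the same bound. Thus, for every $\eps>0$, the exponent $\gamma e_-(\kappa)-O(\eps)$ is achievable at some positive rate. Letting $\eps\to0$ proves Theorem~\ref{thm:zero}. \qed

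\end{document}
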